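\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
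\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantized statistics of a walking droplet in the high-memory limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how long path memory shapes the steady statistics of a walking droplet, as described by the planar stroboscopic model with additive noise. For general polynomially confining potentials, we prove that the Fourier transform of the stationary position law tends to zero at the Faraday wavenumber as the memory $M$ grows, and that the mean square speed tends to a value independent of the potential. This gives an uncertainty relation with a sharp constant. In a harmonic well of stiffness $\nu M$, we identify the limiting position law and wave field. From any bounded set of initial states, the walker settles on one of finitely many circles, whose radii approach the zeros of the Bessel function $J_0$ as $\nu\to0$. Each of these levels survives for a time at least exponential in $M$, but the invariant measure concentrates on the lowest one.
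\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A drop of oil can bounce indefinitely on a vibrating bath, and close to the Faraday instability it is pushed sideways by the waves left at its earlier impacts \cite{Couder}. The most striking behavior of such a ``walker'' occurs when these waves decay slowly, that is, when the path memory is long. Its orbits then come in a discrete set of sizes \cite{Fort,Perrard}, and the preferred sizes remain visible in its statistics after the motion has become chaotic \cite{HarrisBush}. The resemblance to quantum mechanics is surveyed in \cite{BushOza}.

We work with the stroboscopic model of Oza, Rosales and Bush \cite{Oza}, with the random forcing added in \cite{NO}. The position and velocity $x_t,v_t\in\rbb^2$ satisfy
\begin{equation}\label{eq:strob}
\begin{aligned}
\d x_t&=v_t\,\d t,\\
\kappa\,\d v_t&=-v_t\,\d t-\nabla U(x_t)\,\d t+\int_{-\infty}^t H(x_t-x_s)e^{-(t-s)/M}\,\d s\,\d t+\sigma\,\d W_t .
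\end{aligned}
\end{equation}
Here $\kappa$ is the mass, $U$ is the trap, $W$ is a planar Brownian motion, and $H(x)=J_1(|x|)x/|x|$ is the force due to the standing wave $J_0(|x|)$. We write $J_l$ for the Bessel functions of the first kind and $j_{l,n}$ for their positive zeros. The units are chosen so that the Faraday wavenumber and the rate of wave production equal one, and $M$ is the memory time. The high-memory limit is $M\to\infty$ with $\kappa$ fixed. It is a strong coupling limit, since the wave force can be of order $M$.

Most of what is known about quantization in \eqref{eq:strob} concerns periodic solutions with $\sigma=0$. Labousse, Oza, Perrard and Bush \cite{LOPB} found circular orbits whose radii approach the zeros $j_{0,n}$ and computed their linear stability. They observed that many are unstable at high memory, and left open the connection with the statistics in that limit. See \cite{Liu} for orbital stability in a rotating frame and \cite{Lopez} for quantized limit cycles in a model with truncated memory. Perrard and Labousse \cite{PL} argued that periodic motion at high memory requires all the emitted wave modes to cancel. In experiments and in simulations of a related discrete model, Hubert, Perrard, Vandewalle and Labousse \cite{Hubert} found that chaotic walkers also produce destructive interference, and that their mean kinetic energy is insensitive to the trap and to the memory. Two exact relations are available for statistically steady states. The mean wave is the convolution of $J_0$ with the position law \cite{DMB}, and the mean wave energy is determined by the mean square speed \cite{DB}. Neither relation says which steady state occurs.

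The rigorous study of the noisy model began with Nguyen and Oza \cite{NO}, who proved that its one-dimensional version has a unique invariant measure. They later obtained exponential mixing in any dimension in the presence of a singular repulsive potential \cite{NO2}. These theorems do not describe the measure. A simulation in \cite{NO} shows a position law peaked on a circle in a planar harmonic well, and the characterization of the measure is posed there as a problem. Our goal is to address this problem at high memory. To our knowledge, no quantum-like feature of the invariant measure of \eqref{eq:strob} has been proved before.

The first result, Theorem~\ref{thm:interference}, holds for general traps. If $\rho$ is the stationary law of the position, then as $M\to\infty$,
\[
\int_{|k|=1}|\widehat\rho(k)|^2\,\d k\to0,\qquad \E|v|^2\to1+\sigma^2/\kappa .
\]
For the uniform law on a circle of radius $r$, the vanishing of $\widehat\rho$ on $|k|=1$ is the orbital rule $J_0(r)=0$. Thus the rule holds in statistical form whether or not the motion is periodic. It implies that no fixed trap can hold the standard deviation of the position below $j_{0,1}$ in the limit.

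The other two results concern the well $U=\nu M|x|^2/2$, whose force is of the same order as the largest possible wave force. Theorem~\ref{thm:levels} shows that the walker is globally attracted to a finite set of circles, on each of which it stays for an exponentially long time. Theorem~\ref{thm:ground} shows that the stationary position law converges to the uniform law on the smallest circle. The system therefore has a ground state and a discrete family of metastable excited states.

The proofs rest on one principle: a noisy walker spends almost all of its time at points where the total potential, trap plus wave, nearly satisfies the second-order conditions for a minimum. Because the wave solves the Helmholtz equation, such points cannot lie on high crests, and this forces interference. In a radial trap, the same conditions make the angular derivative of the wave decay. The infinite-dimensional dynamics then reduces to that of a single amplitude. The ground state is selected by comparing probabilities on the scale $\exp(-M^{3/2})$.

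Several tools are classical. The cone argument in Lemma~\ref{lem:instability} comes from hyperbolic dynamics, and the logarithmic escape time that it gives goes back to Kifer \cite{Kifer}. The comparison of transition probabilities follows the ideas of Freidlin and Wentzell \cite{FW}, and the use of recurrence to steer a conservative system is due to Lobry \cite{Lobry}.

Section~\ref{sec:main} contains the setting and the precise statements. Section~\ref{sec:estimates} establishes estimates on the solutions, from which the theorems are deduced in Section~\ref{sec:limit}. Section~\ref{sec:example} gives an example and describes what remains open. Well-posedness is treated in the Appendix.

\section{Assumptions and main results}\label{sec:main}

We use the wave field as the memory variable. Let $\cH$ be the Hilbert space of real-valued functions
\[
f(y)=\frac1{2\pi}\int_{|k|=1}\varphi(k)e^{ik\cdot y}\,\d k,\qquad \|f\|^2=\frac1{2\pi}\int_{|k|=1}|\varphi(k)|^2\,\d k<\infty,
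\]
and let $\cB$ be its closed unit ball. The wave $\cJ_y=J_0(|\cdot-y|)$ emitted at $y$ corresponds to $\varphi(k)=e^{-ik\cdot y}$. Hence $\|\cJ_y\|=1$ and, with operator norms on derivatives,
\begin{equation}\label{eq:H}
f(y)=\la f,\cJ_y\ra,\qquad \|\cJ_y-\cJ_z\|\le|y-z|,\qquad |D^jf|\le\|f\|\quad(j\ge0),\qquad \Delta f=-f.
\end{equation}
Let $L=y_1\partial_2-y_2\partial_1$ be the angular derivative, and put $\|Lf\|=\infty$ if $Lf\notin\cH$. The operator $L$ differentiates $\varphi$ along the circle. Wirtinger's inequality and a direct computation give
\begin{equation}\label{eq:L}
\|f-f(0)\cJ_0\|\le\|Lf\|,\qquad \|L\cJ_y\|\le|y|.
\end{equation}
Define the normalized wave and total potential by
\begin{equation}\label{eq:g}
g_t=\frac1M\int_{-\infty}^t\cJ_{x_s}e^{-(t-s)/M}\,\d s\in\cB,\qquad \Psi_t=\frac UM+g_t .
\end{equation}
Then \eqref{eq:strob} becomes the following system for $X_t=(x_t,v_t,g_t)\in\rbb^4\times\cB$:
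\begin{equation}\label{eq:main}
\d x_t=v_t\,\d t,\qquad \kappa\,\d v_t=-v_t\,\d t-M\nabla\Psi_t(x_t)\,\d t+\sigma\,\d W_t,\qquad M\dot g_t=\cJ_{x_t}-g_t .
\end{equation}

\begin{assumption}\label{as:general}
The numbers $\kappa,\sigma_0>0$ are fixed, $M\ge2$ and $0<\sigma\le\sigma_0$. The trap is $U=\lambda V$ with $0<\lambda\le M$, where $V\in C^3(\rbb^2;[0,\infty))$ is fixed and satisfies
\[
x\cdot\nabla V(x)\ge b_1|x|^m-b_2,\qquad |D^2V(x)|+|D^3V(x)|\le b_2(1+|x|)^{m-2}
\]
for some $m\ge2$ and $b_1,b_2>0$.
\end{assumption}

This assumption is in force throughout. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they do not depend on $M$, $\lambda$ or $\sigma$.

\begin{proposition}\label{prop:wp}
For each initial state in $\rbb^4\times\cB$ and each continuous driving path, \eqref{eq:main} has a unique global solution. The resulting Markov process has an invariant probability measure. Under any such measure, $x$ and $v$ have moments of all orders.
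\end{proposition}

Through \eqref{eq:g}, invariant measures correspond to stationary solutions of \eqref{eq:strob} on the whole time axis. Our results hold for every invariant probability measure $\mu$, so uniqueness will not be needed. We write $\E_\mu$ for the stationary expectation, $\rho$ for the law of $x$ under $\mu$, and $\widehat\rho(k)=\E_\mu e^{-ik\cdot x}$.

\begin{theorem}\label{thm:interference}
Let
\[
\eps_M=\Big(\frac\lambda M\Big)^{1/(m-1)}+\Big(\frac{\log^2(2+M/\sigma)}{M}\Big)^{1/3}.
\]
There is $C=C(\kappa,\sigma_0,V)$ such that every invariant probability measure satisfies
\begin{equation}\label{eq:interference}
\frac1{2\pi}\int_{|k|=1}|\widehat\rho(k)|^2\,\d k\ \le\ \E_\mu\|g\|^2\ =\ 1+\frac{\sigma^2}\kappa-\E_\mu|v|^2\ \le\ C\eps_M .
\end{equation}
\end{theorem}

\begin{remark}
The first two relations in \eqref{eq:interference} are noisy versions of the identities in \cite{DMB,DB}. The new statement is the last inequality. The quantities in \eqref{eq:interference} need not be small when $\sigma=0$, because a drop resting at a critical point of $U$ has $\|g\|=1$. Very little noise is required, however: $\eps_M\to0$ as soon as $\lambda=o(M)$ and $\log(1/\sigma)=o(\sqrt M)$.
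\end{remark}

\begin{corollary}\label{cor:uncertainty}
Consider a sequence of parameters and invariant measures for which $\eps_M\to0$.

1. Let $s_x^2=\E_\mu|x-\E_\mu x|^2$ and $s_v^2=\E_\mu|v-\E_\mu v|^2$. Then $s_x^2\ge j_{0,1}^2-C\sqrt{\eps_M}$, and
\begin{equation}\label{eq:uncertainty}
s_x\,s_v\ge j_{0,1}\sqrt{1+\sigma^2/\kappa}-o(1).
\end{equation}

2. Let $\Omega\subset\rbb^2$ be a bounded simply connected domain whose first Dirichlet eigenvalue exceeds $1$, and let $Q\subset\Omega$ be compact. Then $\limsup\rho(Q)\le1-c$, where $c>0$ depends only on $Q$ and $\Omega$.
\end{corollary}

Part 2 says that the walker leaks out of any box too small to carry a standing Faraday wave, however deep the fixed trap may be. Unlike in Heisenberg's inequality, the two factors in \eqref{eq:uncertainty} are bounded below separately.

We next specialize to a harmonic well. Under the following assumption, constants may also depend on $\nu$.

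\begin{assumption}\label{as:harmonic}
$U(x)=\nu M|x|^2/2$ for a fixed $\nu\in(0,1/2)$, and $\sigma\ge\exp(-M^{1/7})$.
\end{assumption}

With the convention $j_{2,0}=0$, set $\nu_n=\frac12J_0(j_{2,n-1})^2$ for $n\ge1$. These thresholds decrease strictly from $\nu_1=1/2$ to $0$. Let $N\ge1$ be the number of them that exceed $\nu$. For $n\le N$, let $r_n$ be the unique solution of
\begin{equation}\label{eq:radii}
J_0(r_n)J_1(r_n)=\nu r_n,\qquad j_{2,n-1}<r_n<j_{0,n}.
\end{equation}
These facts are checked in the proof of Lemma~\ref{lem:branches}. Equation \eqref{eq:radii} is the leading part of the radial force balance for a circular orbit \cite[Eq.~(12)]{LOPB}, and $r_n\to j_{0,n}$ as $\nu\to0$. Bounded sets of states, and neighborhoods of the $n$th level, are defined by
\begin{align*}
\cK_b&=\big\{|x|+|v|/\sqrt M+\|Lg\|\le b\big\},\\
\cO_n(\eps)&=\big\{\big||x|-r_n\big|+|v|/\sqrt M+|g(0)-J_0(r_n)|+\|Lg\|\le\eps\big\}.
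\end{align*}
By \eqref{eq:L}, a past that stays in the disc $|y|\le b$ produces a wave with $\|Lg\|\le b$. In $\cO_n(\eps)$ the wave is within $\eps$ of $J_0(r_n)\cJ_0$, which is the wave of a uniform ring of sources of radius $r_n$.

\begin{theorem}\label{thm:levels}
Suppose that Assumption~\ref{as:harmonic} holds, and let $b,\eps>0$. There exist $T,c,\eps'>0$ such that the following statements hold for all large $M$, uniformly in $\sigma$ and in the initial state.

1. Suppose that $\nu$ is not one of the thresholds $\nu_n$, and that $X_0\in\cK_b$. With probability at least $1-e^{-cM}$, there is an $n\le N$ such that $X_t\in\cO_n(\eps)$ for all $t\in[TM,e^{cM}]$.

2. Suppose that $n\le N$ and $X_0\in\cO_n(\eps')$. With probability at least $1-e^{-cM}$, we have $X_t\in\cO_n(\eps)$ for all $t\in[0,e^{cM}]$.
\end{theorem}

All $N$ levels are thus long-lived. The last theorem shows that the invariant measure sees only one of them.

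\begin{theorem}\label{thm:ground}
Suppose that Assumption~\ref{as:harmonic} holds with $\sigma>0$ fixed. For each $M$, let $\mu$ be any invariant probability measure. As $M\to\infty$, the position law $\rho$ converges weakly to the uniform probability measure on the circle $|x|=r_1$. Moreover,
\[
\E_\mu\Big[\big(|x|-r_1\big)^2+\|g-J_0(r_1)\cJ_0\|^2\Big]\to0,\qquad \E_\mu|v|^2\to1+\frac{\sigma^2}\kappa-J_0(r_1)^2 .
\]
\end{theorem}

\begin{remark}
Both parts of Corollary~\ref{cor:uncertainty} are sharp. Take a sequence of values $\nu\to0$, and for each of them take $M$ sufficiently large in Theorem~\ref{thm:ground}. Then $\eps_M\to0$, and $\rho$ converges with its second moments to the uniform law on $|x|=j_{0,1}$. Equality holds in the limit in \eqref{eq:uncertainty}. Also, a centered disc of radius slightly larger than $j_{0,1}$ has first eigenvalue slightly below $1$, and a compact subset of it carries all the mass in the limit.
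\end{remark}

\section{Estimates on the solutions}\label{sec:estimates}

We associate with the state $X_t$ the quantities
\[
\cE_t=\frac{\kappa|v_t|^2}{2M}+\Psi_t(x_t),\qquad F_t=\nabla\Psi_t(x_t),\qquad \chi_t=\max\Big\{0,\,-\min_{|u|=1}u\cdot D^2\Psi_t(x_t)u\Big\}.
\]
They measure its energy, the slope of the total potential, and the downward curvature of that potential. We also set
\[
\Lambda(x)=\frac1M\sup_{|y-x|\le1}\max\{|D^2U(y)|,|D^3U(y)|\}.
\]
Since $\cJ_x(x)=1$ and $\nabla\cJ_x(x)=0$, It\^o's formula gives
\begin{align}
M\,\d\cE&=\big(1+\sigma^2/\kappa-g(x)-|v|^2\big)\,\d t+\sigma v\cdot\d W,\label{eq:energy}\\
\d(\kappa v\cdot F)&=\Big(-M|F|^2-v\cdot F+\kappa v\cdot D^2\Psi(x)v-\frac\kappa Mv\cdot\nabla g(x)\Big)\d t+\sigma F\cdot\d W.\label{eq:force}
\end{align}

\begin{lemma}\label{lem:identities}
Every invariant probability measure satisfies
\begin{equation}\label{eq:identities}
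\E_\mu g=\E_\mu\cJ_x,\qquad \E_\mu\|g\|^2=\E_\mu g(x)=1+\sigma^2/\kappa-\E_\mu|v|^2 .
\end{equation}
In particular $\E_\mu|v|^2\le C$. Furthermore, $\E_\mu\Lambda(x)\le C(\lambda/M)^{1/(m-1)}$.
\end{lemma}

\begin{proof}
Take stationary expectations in the equation for $g$, in the identity $\frac M2\frac{\d}{\d t}\|g\|^2=g(x)-\|g\|^2$, and in \eqref{eq:energy}. This is justified by Proposition~\ref{prop:wp} and gives \eqref{eq:identities}.

Let $\phi(x)=(1+|x|^2)^{1/2}$. Stationarity of $\kappa v\cdot\nabla\phi(x)+\phi(x)$ yields
\[
\lambda\E_\mu[\nabla\phi\cdot\nabla V]=\E_\mu[\kappa v\cdot D^2\phi\,v-M\nabla\phi\cdot\nabla g]\le CM .
\]
As $\nabla\phi\cdot\nabla V\ge c\phi^{m-1}-C$ and $\lambda\le M$, it follows that $\E_\mu\phi^{m-1}\le CM/\lambda$. The last claim follows from $\Lambda\le C(\lambda/M)\phi^{m-2}$ and Jensen's inequality.
\end{proof}

The next lemma says that the walker quickly leaves any place where the potential curves downward. It is uniform in the initial velocity and in the initial wave.

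\begin{lemma}\label{lem:instability}
There are $c_0\in(0,1/2)$ and $C$, depending only on $\kappa$ and $\sigma_0$, with the following property. Let $\delta,t\in(0,1]$, and suppose that the initial state satisfies $\chi_0\ge\delta$ and $\Lambda(x_0)\le1$. Then
\[
\P\Big(\sup_{0\le r\le t}|x_r-x_0|\le c_0\delta\Big)\le\frac{CM}\sigma\exp\big(-c_0t\sqrt{\delta M}\big).
\]
\end{lemma}

\begin{proof}
The bound is trivial for bounded $t\sqrt{\delta M}$, so we assume that this quantity exceeds a large constant. Write $\chi=\chi_0\in[\delta,2]$ and choose axes in which $D^2\Psi_0(x_0)=\chi\operatorname{diag}(-1,\beta)$, where $\beta\ge-1$. Put $\omega=\sqrt{\chi M/\kappa}$ and $S=\omega t$. Then $\delta M$, $\omega$ and $S$ are all large. Decompose
\[
W_r=W^\circ_r+Z\sqrt\omega\,\min\{r,1/\omega\}\,e_1,\qquad Z=\sqrt\omega\,e_1\cdot W_{1/\omega}.
\]
The variable $Z$ is a standard Gaussian independent of $W^\circ$. Fix $W^\circ$, and suppose that two distinct values $Z,\tilde Z$ give solutions $x,\tilde x$ that both stay within $c_0\delta$ of $x_0$ until time $t$. We will prove that
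\begin{equation}\label{eq:diam}
|Z-\tilde Z|\le CM\sigma^{-1}e^{-S/5}.
\end{equation}
Since the Gaussian density is bounded, this implies the lemma once $c_0\le1/(5\sqrt\kappa)$.

\emph{Step 1: the equation for the difference.}
Regard $y=x-\tilde x$ as a function of $s=\omega r\in[0,S]$, and let $z(s)=\omega^{-1}\int_0^s|y|$. By \eqref{eq:H}, the two waves differ by at most $z/M$ in $\cH$. Inside the ball and up to time $t$, the Hessian of $\Psi$ differs from $D^2\Psi_0(x_0)$ by at most $2c_0\delta+2/M$. Subtracting the two equations and dividing by $\chi M$, we obtain
\[
y''=\operatorname{diag}(1,-\beta)\,y+f\mathbf 1_{\{s<1\}}e_1+G,\qquad f=\frac{\sigma\sqrt\omega\,(Z-\tilde Z)}{\chi M},
\]
with $y(0)=y'(0)=0$ and
\[
|G|\le\Big(2c_0+\frac2{\delta M}\Big)|y|+\frac{|y'|}{\kappa\omega}+\frac z{\delta M}.
\]
Given a small absolute constant $\eta$, we may therefore arrange that $|G|+|z'|\le\eta(|y|+|y'|+z)$.

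\emph{Step 2: an invariant cone.}
If $\beta\le-1/4$, put $p=\sqrt{-\beta}$, $\gamma=1/2$ and
\[
\xi=(y_1'+y_1,\ y_2'+py_2),\qquad \zeta=(y_1'-y_1,\ y_2'-py_2,\ z).
\]
If $\beta>-1/4$, put $p=\sqrt{\max\{\beta,1/4\}}$, $\gamma=1$ and
\[
\xi=y_1'+y_1,\qquad \zeta=(y_1'-y_1,\ py_2,\ y_2',\ z).
\]
In both cases $|y|+|y'|+z\le C(|\xi|+|\zeta|)$, and
\[
\xi'=B_+\xi+f\mathbf 1_{\{s<1\}}e_1+G_+,\qquad \zeta'=B_-\zeta+f\mathbf 1_{\{s<1\}}e_1+G_- ,
\]
where $|G_\pm|\le C\eta(|\xi|+|\zeta|)$ with an absolute constant $C$. The constant matrices $B_\pm$ satisfy
\[
\gamma|\xi|^2\le\xi\cdot B_+\xi\le|\xi|^2,\qquad \zeta\cdot B_-\zeta\le(\gamma-\tfrac12)|\zeta|^2 .
\]
In the second case, the last bound follows from $|(p^2-\beta)y_2y_2'|\le\frac12(p^2y_2^2+y_2'^2)$.

If $G_\pm$ vanished, we would have $|\xi(1)|=(e-1)|f|$ and $|\zeta(1)|=(1-e^{-1})|f|$. By Gr\"onwall's inequality, $G_\pm$ change these values by at most $C\eta|f|$. For small $\eta$, therefore,
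\[
|\zeta(1)|<|f|<|\xi(1)|\le2|f|.
\]
For $s\ge1$, the derivative of $|\xi|^2-|\zeta|^2$ is at least $(1-C\eta)|\xi|^2$ whenever $|\xi|=|\zeta|$. So the solution stays in the cone $|\zeta|<|\xi|$, where $|\xi|'\ge|\xi|/4$. This gives $|\xi(S)|\ge|f|e^{(S-1)/4}$.

\emph{Step 3: an upper bound on the growth.}
We have $|y|,z\le2c_0\delta$. For $s\ge1$ the original equations therefore give
\[
|y''+y'/(\kappa\omega)|\le(2|y|+z/M)/\chi\le C .
\]
Thus $|\xi(S)|\le C(|y(S)|+|y'(S)|)\le C(|f|+S)$. Since $S$ is large, comparison with Step~2 gives $|f|\le Ce^{-S/5}$. This proves \eqref{eq:diam}.
\end{proof}

For the harmonic well we need pathwise estimates on the time scale $M$. From now on, a time argument in parentheses denotes slow time, so that $X(\tau)=X_{M\tau}$, $\cE(\tau)=\cE_{M\tau}$, and so on. The wave at slow time $\tau$ is written $g^\tau=g_{M\tau}$. The failure of the walker to be at rest at a minimum is measured by
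\[
\cD=\frac{\kappa|v|^2}{2M}+|F|^2+\chi .
\]
Under Assumption~\ref{as:harmonic} we have
\begin{equation}\label{eq:harmonic}
\Lambda\le1,\qquad \chi\le1,\qquad \cE\ge-1,\qquad \big|\nu|x|-|F|\big|\le1 .
\end{equation}
In particular, $\cD\le1$ implies $\cE\le C$. Let $K=2+\sigma_0^2/\kappa$. For an integer $T\ge1$, define the events
\begin{align*}
A_T(\delta)&=\Big\{\int_k^{k+1}\cD(\tau)\,\d\tau\le\delta\ \text{ for }k=0,\dots,T-1,\quad \sup_{1\le\tau\le T}\cE(\tau)\le\sqrt M\Big\},\\
B_T(\delta)&=\big\{\cE(\tau')\le\cE(\tau)+K(\tau'-\tau)+\delta\ \text{ for }0\le\tau\le\tau'\le\min\{\tau+1,T\}\big\}.
\end{align*}

\begin{lemma}\label{lem:quasistatic}
Suppose that Assumption~\ref{as:harmonic} holds, and let $\delta\in(0,1]$. There is $c>0$ such that, for all large $M$, all initial states with $\cE_0\le\sqrt M$ and all integers $T\ge1$,
\[
\P(A_T(\delta))\ge1-Te^{-cM^{3/2}},\qquad \P(A_T(\delta)\cap B_T(\delta))\ge1-Te^{-cM}.
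\]
\end{lemma}

\begin{proof}
\emph{Step 1: the energy.}
Put
\[
Y_t=\sigma\int_0^tv\cdot\d W-\frac12\int_0^t|v|^2\,\d r,\qquad \cR=\frac1M\sup_{0\le s\le t\le2M}(Y_t-Y_s).
\]
By \eqref{eq:energy},
\begin{equation}\label{eq:rise}
M(\cE_t-\cE_s)+\frac12\int_s^t|v|^2\,\d r\le K(t-s)+Y_t-Y_s .
\end{equation}
Taking $s=0$ shows that $Y\ge-CM^{3/2}$ on $[0,2M]$. Suppose that $\cR>h$. Then for some integer $0\le k\le CM^{3/2}$, the process $Y$ rises by more than $hM-1$ above the level $-k$ after first hitting that level. Since $\exp(Y/\sigma_0^2)$ is a supermartingale, the maximal inequality at these hitting times gives
\begin{equation}\label{eq:R}
\P(\cR>h)\le CM^{3/2}e^{-hM/\sigma_0^2},\qquad h>0.
\end{equation}
Let $\Omega_0=\{\cR\le\sqrt M/2\}$, so that $\P(\Omega_0^c)\le e^{-cM^{3/2}}$. On $\Omega_0$, \eqref{eq:rise} gives $\cE_t\le C\sqrt M$ for $t\le2M$, and
\begin{equation}\label{eq:apriori}
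\int_0^{M}|v|^2\,\d t\le CM^{3/2},\qquad \sup_{t\le M}|v_t|\le CM^{3/4},\qquad \sup_{t\le M}|F_t|\le CM^{1/4}.
\end{equation}

\emph{Step 2: the slope.}
On $\Omega_0$, \eqref{eq:force} and \eqref{eq:apriori} imply
\[
(M-1)\int_0^M|F|^2\,\d t\le CM^{3/2}+\Big(\sigma\int_0^MF\cdot\d W-\frac12\int_0^M|F|^2\,\d t\Big).
\]
The bracket exceeds $M^{3/2}$ with probability at most $\exp(-M^{3/2}/\sigma_0^2)$. Outside an event of probability $e^{-cM^{3/2}}$, the first two terms of $\cD$ therefore contribute at most $CM^{-1/2}$ to $\int_0^1\cD(\tau)\,\d\tau$.

\emph{Step 3: the curvature.}
Let $\delta_1=\delta/5$. Divide $[0,M]$ into $n=\lceil M^{4/3}\rceil$ blocks of length $\ell=M/n$. Call a block \emph{mobile} if during it the walker moves more than $c_0\delta_1$ from its position at the start of the block. Such a block contributes at least $(c_0\delta_1)^2/\ell$ to $\int|v|^2\,\d t$. On $\Omega_0$, the fraction of mobile blocks is thus at most $C\ell M^{3/2}/n\le CM^{-1/6}$.

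Call a block \emph{lingering} if it is not mobile and $\chi\ge\delta_1$ at its start. By Lemma~\ref{lem:instability} and the lower bound on $\sigma$, each block is lingering with probability at most $e^{-cM^{1/6}}$, conditionally on the past. The probability that at least $\delta_1n$ blocks are lingering is at most
\[
2^n\exp(-c\,\delta_1nM^{1/6})\le\exp(-c'M^{3/2}).
\]
On every remaining block, $\chi\le\delta_1+c_0\delta_1+2/M\le3\delta_1$. Since $\chi\le1$ always, we get $\int_0^1\chi(\tau)\,\d\tau\le4\delta_1+CM^{-1/6}$ outside the exceptional events.

\emph{Step 4: iteration.}
We have shown that, with probability at least $1-e^{-cM^{3/2}}$, both $\Omega_0$ and the bound $\int_0^1\cD\le\delta$ hold. In that case $\cD\le1$, and hence $\cE\le C$, at some slow time in $[0,1]$. By \eqref{eq:rise}, $\cE(\tau)\le C+\sqrt M/2\le\sqrt M$ for $\tau\in[1,2]$. We can thus restart at each integer slow time, and the Markov property gives the first estimate. For the second, apply also \eqref{eq:R} with $h=\delta$ at each restart, and use \eqref{eq:rise}.
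\end{proof}

\section{The high-memory limit}\label{sec:limit}

We use standard properties of Bessel functions \cite{Watson}, including the interlacing of the zeros of $J_l$ and $J_{l+1}$. The function $q(r)=J_1(r)/r$ satisfies
\begin{equation}\label{eq:q}
q(0)=\tfrac12,\qquad q'=-J_2/r,\qquad J_0+J_2=2q,\qquad q''+3q'/r+q=0 .
\end{equation}
It decreases on $[0,j_{2,1}]$. Since $|J_1|\le1$, $j_{2,1}>5$ and $q(j_{0,1})=0.215\ldots$, we have
\begin{equation}\label{eq:lobe}
|q(r)|\le\tfrac15<q(j_{0,1})\qquad\text{for }r\ge j_{2,1}.
\end{equation}

\subsection{General potentials}

\begin{proof}[Proof of Theorem~\ref{thm:interference}]
By \eqref{eq:identities}, the left-hand side of \eqref{eq:interference} equals $\|\E_\mu g\|^2$, which is at most $\E_\mu\|g\|^2$. In view of Lemma~\ref{lem:identities}, it remains to show that $\E_\mu g(x)\le C\eps_M$. The Helmholtz equation gives
\[
g(x)=-\Delta g(x)=\Delta U(x)/M-\Delta\Psi(x)\le2\Lambda(x)+2\chi .
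\]
As $g(x)\le1$ too, we have
\begin{equation}\label{eq:crest}
g(x)\le2\Lambda(x)+2\min\{\chi,1\}\mathbf 1_{\{\Lambda(x)\le1\}}.
\end{equation}
Let $\ell=\log(2+M/\sigma)$ and $\delta\in(0,1]$. Take $t=C_1\ell/\sqrt{\delta M}$, with $C_1$ so large that the bound in Lemma~\ref{lem:instability} is at most $1/2$. If $t\le1$, that lemma and Chebyshev's inequality give
\[
\mu(\chi\ge\delta,\ \Lambda\le1)\le2\,\P_\mu\Big(\int_0^t|v_s|\,\d s>c_0\delta\Big)\le\frac{2t^2\,\E_\mu|v|^2}{c_0^2\delta^2}\le\frac{C\ell^2}{M\delta^3}.
\]
If $t>1$, the final bound holds trivially. Integrating $\min\{1,C\ell^2/(M\delta^3)\}$ over $\delta\in(0,1]$, we find that the last term of \eqref{eq:crest} has expectation at most $C(\ell^2/M)^{1/3}$. The other term was bounded in Lemma~\ref{lem:identities}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uncertainty}]
By \eqref{eq:identities} and Theorem~\ref{thm:interference},
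\begin{equation}\label{eq:test}
|\E_\mu f(x)|=|\la f,\E_\mu g\ra|\le C\|f\|\sqrt{\eps_M},\qquad f\in\cH.
\end{equation}

1. Write $j=j_{0,1}$. The function $J_0(r)+\frac12q(j)r^2$ has derivative $r(q(j)-q(r))$. By \eqref{eq:lobe}, its global minimum is at $r=j$. Hence $J_0(r)\ge\frac12q(j)(j^2-r^2)$ for all $r\ge0$. Applying \eqref{eq:test} to $f=\cJ_y$ with $y=\E_\mu x$ gives the bound on $s_x$. By stationarity $\E_\mu v=0$, so \eqref{eq:uncertainty} follows from \eqref{eq:interference}.

2. We construct an element of $\cH$ that is positive on $Q$, as in \cite{KSS}. The operator $-\Delta-1$ is coercive on $H^1_0(\Omega)$, so $(-\Delta-1)w=1$ has a solution in that space. Testing with the negative part of $w$ shows that $w\ge0$. Thus $1+w\ge1$ solves the Helmholtz equation in $\Omega$.

By the Lax--Malgrange theorem \cite{Malgrange}, if the complement of an open set has no compact component, then every Helmholtz solution on that set is a locally uniform limit of entire solutions. An entire solution is the locally uniform sum of its Fourier--Bessel series, whose partial sums belong to $\cH$. So there is $f\in\cH$ with $f\ge1$ on $Q$. Since $f\ge-\|f\|$ everywhere, \eqref{eq:test} gives $\limsup\rho(Q)\le\|f\|/(1+\|f\|)$.
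\end{proof}

\subsection{Relaxation to the quantized levels}

Assumption~\ref{as:harmonic} is in force for the rest of this section. The amplitude of the radial part of the wave is its value at the origin, $a(\tau)=g^\tau(0)\in[-1,1]$. It solves
\begin{equation}\label{eq:a}
\frac{\d a}{\d\tau}=J_0(|x|)-a .
\end{equation}
When the wave is exactly radial, the total potential is $\psi_a(|x|)$, where
\[
\psi_a(r)=\tfrac12\nu r^2+aJ_0(r).
\]
The proof of Theorem~\ref{thm:levels} uses three lemmas, which are proved at the end of this subsection. The first describes the wells of $\psi_a$.

\begin{lemma}\label{lem:branches}
The set $\Sigma=\{(a,r)\in[-1,1]\times[0,\infty):\psi_a'(r)=0\le\psi_a''(r)\}$ is the union of the graphs of finitely many continuous functions
\[
R_n:I_n\to[j_{2,n-1},j_{1,n}),\qquad 1\le n\le N_*.
\]
Here $N_*\ge N$, the $I_n$ are compact intervals, and $I_1=[-1,1]$. Extend each $R_n$ continuously to $\rbb$ by constants. Then the following hold.

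1. For $a\in I_n$, we have $\psi_a'>0$ on $(R_n(a),j_{1,n}]$.

2. The function $J_0\circ R_n$ is nonincreasing, and so has a unique fixed point $a_n$. If $\nu<\nu_n$, then $a_n$ is interior to $I_n$, $R_n(a_n)=r_n$, and $\psi_{a_n}''(r_n)>0$. If $\nu>\nu_n$, then $a_n\notin I_n$.

3. We have $a_1\notin I_n$ for all $n\ge2$.
\end{lemma}

\begin{definition}
Let $\eta>0$ be small. A slow time is \emph{good, with index $n$}, if at that time
\begin{equation}\label{eq:good}
|a-a'|+\big||x|-R_n(a')\big|+\frac{\kappa|v|^2}{2M}\le\eta\qquad\text{for some }a'\in I_n .
\end{equation}
The index is unique because the compact sets $R_n(I_n)$ are disjoint. A path is \emph{$\eta$-regular} on an interval if $\|Lg\|\le\eta$ there and if, in every subinterval of length at most one, the times that are not good have measure at most $\eta$.
\end{definition}

The second lemma shows that the wave becomes radial.

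\begin{lemma}\label{lem:radial}
For each small $\eta>0$ there are $\eta',\delta\in(0,\eta/2]$, independent of $M$ and $T$, such that on $A_T(\delta)$,
\begin{equation}\label{eq:radial}
\|Lg^\tau\|\le e^{-\tau}\|Lg_0\|+\eta'/4,\qquad 0\le\tau\le T.
\end{equation}
On the same event, the path is $\eta$-regular on $[T_1,T]$ whenever $e^{-T_1}\|Lg_0\|\le\eta'$.
\end{lemma}

The third lemma is deterministic and describes regular paths.

\begin{lemma}\label{lem:slow}
There are constants $\eps_0,C_0>0$, and a function $\varpi(\eta)$ tending to zero with $\eta$, all independent of $M$ and $T$, with the following properties. Let $\eta$ be small, and consider a path that is $\eta$-regular on $[\tau_1,\tau_2]\subset[0,T]$.

1. If all good times in $[\tau_1,\tau_2]$ have index $n$, then
\[
|a(\tau)-a_n|\le e^{-(\tau-\tau_1)}|a(\tau_1)-a_n|+\varpi(\eta),\qquad \tau\in[\tau_1,\tau_2].
\]

2. On $B_T(\eta)$, the index is nonincreasing along the good times in $[\tau_1,\tau_2]$.

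3. Let $\eps\le\eps_0$, and let $\eta$ be small enough in terms of $\eps$. Suppose that $\tau_1$ is good with index $n\le N$ and that $|a(\tau_1)-a_n|\le\eps$. Then on $B_T(\eta)$ we have $X(\tau)\in\cO_n(C_0\eps)$ for all $\tau\in[\tau_1,\tau_2]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
It suffices to treat small $\eps$ and to prove the statements with $C_0\eps$ in place of $\eps$. Choose $\eta\le\eps$ as in part 3 of Lemma~\ref{lem:slow} and so that $\varpi(\eta)\le\eps/2$. Take $\eta',\delta$ from Lemma~\ref{lem:radial}, take $c$ from Lemma~\ref{lem:quasistatic}, and let $T_*=\lceil e^{cM/2}\rceil$. The initial states under consideration have bounded energy. So for large $M$, the event $A_{T_*}(\delta)\cap B_{T_*}(\delta)$ has probability at least $1-e^{-cM/3}$. We work on this event.

1. Choose $T_1$ with $e^{-T_1}b\le\eta'$ and $T_2$ with $2e^{-T_2}\le\eps/2$. Set $T=T_1+N_*(T_2+1)$. The path is $\eta$-regular on $[T_1,T_*]$, where its index is nonincreasing and takes at most $N_*$ values. Divide $[T_1,T]$ into $N_*$ intervals of length $T_2+1$. On at least one of them, the index has a constant value $n$.

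The last unit of that interval contains a good time $\tau_1$, and part 1 of Lemma~\ref{lem:slow} gives $|a(\tau_1)-a_n|\le\eps$. Hence $\operatorname{dist}(a_n,I_n)\le2\eps$. Since $\eps$ is small and $\nu\ne\nu_n$, part 2 of Lemma~\ref{lem:branches} forces $n\le N$. By part 3 of Lemma~\ref{lem:slow}, the path stays in $\cO_n(C_0\eps)$ on $[T,T_*]$.

2. If $\eps'\le\eta'$ is small enough, then time $0$ is good with index $n$, $|a(0)-a_n|\le\eps$, and the path is $\eta$-regular on $[0,T_*]$. Apply part 3 of Lemma~\ref{lem:slow} with $\tau_1=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branches}]
By \eqref{eq:q}, $\nu_n=2q(j_{2,n-1})^2$ and $(q^2+q'^2)'=-6q'^2/r$. Since $q'(j_{2,n-1})=0$ and $q\to0$ at infinity, the thresholds decrease strictly to zero.

We have $\psi_a'(r)=r(\nu-aq(r))$. Thus $(a,0)\in\Sigma$ exactly when $a\le2\nu$. At a critical point $r>0$ we have $a=\nu/q(r)$ and $\psi_a''(r)=aJ_2(r)$. This is nonnegative exactly when $r\in[j_{2,n-1},j_{1,n})$ for some $n$. On that interval, $q$ has sign $(-1)^{n-1}$ and $|q|$ decreases strictly to zero. Put
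\[
a_n^*=\frac\nu{q(j_{2,n-1})}=\frac{2\nu}{J_0(j_{2,n-1})}.
\]
The numbers $|a_n^*|$ increase to infinity. Let $N_*$ be the last $n$ with $|a_n^*|\le1$. For $n\le N_*$, let $R_n$ be the inverse of $\nu/q$, defined on the interval $I_n$ with endpoints $a_n^*$ and $(-1)^{n-1}$. For $n=1$, extend this definition by $R_1=0$ on $[-1,2\nu]$. This describes $\Sigma$ and proves part 1.

The function $(-1)^{n-1}R_n$ is nondecreasing, while $(-1)^{n-1}J_0'\le0$ on the range of $R_n$. So $J_0\circ R_n$ is nonincreasing. Its value at $a_n^*$ is $J_0(j_{2,n-1})=(\nu_n/\nu)a_n^*$. If $\nu>\nu_n$, this value lies strictly between $0$ and $a_n^*$, so it is the fixed point and lies outside $I_n$. If $\nu<\nu_n$, then $|a_n^*|<1$, and the fixed point lies strictly between $a_n^*$ and $(-1)^{n-1}$. In that case $R_n(a_n)>j_{2,n-1}$, and $\psi''_{a_n}$ is positive there.

For $r\in(j_{2,n-1},j_{1,n})$, the fixed point equation reads $J_0(r)q(r)=\nu$. Positivity of $J_0q$ on this interval means that $r<j_{0,n}$. This proves part 2, together with the unique solvability of \eqref{eq:radii}.

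Finally, $r_1<j_{0,1}$ and \eqref{eq:lobe} give $0<a_1=\nu/q(r_1)<5\nu$, whereas $|a|\ge5\nu$ on $I_n$ for $n\ge2$. This proves part 3.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radial}]
We may assume that $\|Lg_0\|<\infty$. Rotations are isometries of $\cH$, so $\la f,L\cJ_x\ra=-(Lf)(x)$ for $f\in\cH$. Hence
\[
\frac12\frac{\d}{\d\tau}\|Lg\|^2=-\|Lg\|^2-(L^2g)(x).
\]
Because the trap is radial, $L^2g=L^2\Psi$. With $x^\perp=(-x_2,x_1)$, we obtain from \eqref{eq:harmonic} that
\[
-(L^2g)(x)=-x^\perp\cdot D^2\Psi(x)x^\perp+x\cdot F\le|x|^2\chi+|x||F|\le C(\cD+\sqrt\cD).
\]
On $A_T(\delta)$, the integral of $\cD+\sqrt\cD$ over each $[k,k+1]$ is at most $2\sqrt\delta$. Therefore
\begin{equation}\label{eq:Lg}
\|Lg^\tau\|^2\le e^{-2\tau}\|Lg_0\|^2+C\sqrt\delta .
\end{equation}

Now consider any sequence of states, with arbitrary values of $M$, along which $\|Lg\|\to0$ and $\cD\to0$. Then $x$ is bounded by \eqref{eq:harmonic}, and $\|g-a\cJ_0\|\to0$ by \eqref{eq:L}. By \eqref{eq:H}, every limit point of $(a,|x|)$ belongs to $\Sigma$. It follows that there is $\eta'\le\eta/2$ such that $\|Lg\|\le2\eta'$ and $\cD\le\eta'$ together imply \eqref{eq:good} for some $n$.

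Choose $\delta\le\eta\eta'/2$ so small that \eqref{eq:Lg} gives \eqref{eq:radial}. In any interval of length at most one, the set where $\cD>\eta'$ has measure at most $2\delta/\eta'\le\eta$. This proves regularity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
1. By \eqref{eq:a} and the monotonicity of $J_0\circ R_n$, for almost every $\tau$,
\[
\frac{\d}{\d\tau}|a-a_n|\le-|a-a_n|+\big|J_0(|x|)-J_0(R_n(a))\big|.
\]
At good times, the last term is at most $\eta$ plus the modulus of continuity of $R_n$ at $\eta$. At other times it is at most $2$, and these times have measure at most $\eta$ in each unit interval. Integration gives the claim.

2. Let $\tau$ be good with index $n$, let $a'$ be as in \eqref{eq:good}, and put $r'=R_n(a')$. Consider $\tau'\in[\tau,\tau+3\eta]$ with $\tau'\le\tau_2$. We have $|\d a/\d\tau|\le2$ and $\|Lg\|\le\eta$, so at time $\tau'$ the total potential is uniformly within $8\eta$ of $\psi_{a'}(|\cdot|)$. The definition of $B_T(\eta)$ therefore gives
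\begin{equation}\label{eq:barrier}
\frac{\kappa|v(\tau')|^2}{2M}+\psi_{a'}(|x(\tau')|)\le\psi_{a'}(r')+C\eta .
\end{equation}
By part 1 of Lemma~\ref{lem:branches} and compactness, both $j_{1,n}-r'$ and $\psi_{a'}(j_{1,n})-\psi_{a'}(r')$ have positive lower bounds independent of $n$ and $a'$. For small $\eta$, the walker thus starts inside the circle $|x|=j_{1,n}$ and cannot reach it at any such time $\tau'$. Since $j_{2,n}>j_{1,n}$, all good times in $[\tau,\tau+3\eta]$ have index at most $n$. If $\tau+3\eta<\tau_2$, regularity provides a good time in $[\tau+\eta,\tau+3\eta]$, from which we repeat the argument.

3. The minimum of $\psi_{a_n}$ at $r_n$ is nondegenerate. So we may choose $\eps_0$ such that $R_n$ is Lipschitz on $|a'-a_n|\le3\eps_0$ and, for these $a'$,
\[
\psi_{a'}(r)-\psi_{a'}(R_n(a'))\ge c\,(r-R_n(a'))^2\qquad\text{if }|r-R_n(a')|\le\eps_0 .
\]
Take $\eta$ so small that $\varpi(\eta)\le\eps$ and $\sqrt\eta$ is much smaller than $\eps$. Suppose that $\tau$ is good and that all good times in $[\tau_1,\tau]$ have index $n$, as is the case for $\tau=\tau_1$. Part 1 gives $|a(\tau)-a_n|\le2\eps$, so $|a'-a_n|\le3\eps$. By \eqref{eq:barrier} and the continuity of the path,
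\[
\big||x(\tau')|-r'\big|+|v(\tau')|/\sqrt M\le C\sqrt\eta,\qquad \tau\le\tau'\le\min\{\tau+3\eta,\tau_2\}.
\]
On this interval $X$ lies in $\cO_n(C_0\eps)$, and all good times have index $n$. We pass to a good time in $[\tau+\eta,\tau+3\eta]$ and repeat until $\tau_2$ is reached.
\end{proof}

\subsection{Selection of the ground state}

Lemma~\ref{lem:quasistatic} will show that the wave of the first level is destroyed with probability at most $e^{-cM^{3/2}}$ per unit of slow time. We need the probability of reaching that level to be much larger. This is provided by the following lemma, whose proof is given after that of the theorem.

\begin{lemma}\label{lem:steer}
Fix $\sigma>0$ and $b,\theta,\gamma>0$. There is $S$ such that the following holds for all large $M$. If $|x_0|+|v_0|/\sqrt M\le b$, $g_0\in\cB$ and $|y|\le b$, then for some $t\le S/\sqrt M$,
\[
\P\Big(|x_t-y|+|v_t|/\sqrt M\le\theta,\ \sup_{r\le t}|x_r|\le S\Big)\ge e^{-\gamma M^{3/2}}.
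\]
The time $t$ is a measurable function of $(X_0,y)$ taking finitely many values.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
By part 3 of Lemma~\ref{lem:branches}, we may take $\eps>0$ so small that $\operatorname{dist}(a_1,I_n)>3\eps$ for $n\ge2$. Choose a small $\eta\le\eps$ with $\varpi(\eta)\le\eps/2$, and take $\eta',\delta$ from Lemma~\ref{lem:radial}. Let $c_*$ be the constant of Lemma~\ref{lem:quasistatic} for this $\delta$. Define
\[
\cG=\big\{\cE\le\sqrt M,\ \|Lg\|\le\eta',\ |a-a_1|\le\eps\big\}.
\]

\emph{Step 1: leaving $\cG$.}
Let $X_0\in\cG$ and let $T\ge1$ be an integer. On $A_T(\delta)$, the path is $\eta$-regular on $[0,T]$. As long as $|a-a_1|\le2\eps$, every good time has index $1$, since no other well exists at such amplitudes. This does not require the event $B_T$. Part 1 of Lemma~\ref{lem:slow} and continuity now give
\[
|a(\tau)-a_1|\le(e^{-\tau}+\tfrac12)\eps<2\eps,\qquad 0\le\tau\le T.
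\]
Together with \eqref{eq:radial} and the energy bound in $A_T(\delta)$, this shows that $X(T)\in\cG$. Hence
\begin{equation}\label{eq:leave}
\P(X(T)\notin\cG)\le Te^{-c_*M^{3/2}}\qquad\text{if }X_0\in\cG .
\end{equation}
We also note that $\big||x|-r_1\big|\le C\eps$ at all good times of such a path.

\emph{Step 2: entering $\cG$.}
Fix $b>0$. Choose integers $T_1,T_2\ge1$ with $e^{-T_1}b\le\eta'/4$ and $2e^{-T_2}\le\eps/2$, and let $T=T_1+T_2+1$. Start from $X_0\in\cK_b$.

For large $M$, the event $A_{T_1}(\delta)\cap B_{T_1}(\delta)$ has probability at least $1/2$. On it, $\|Lg^{T_1}\|\le\eta'/2$. Also $\cE(T_1)\le C$, because $\cD\le1$ at some time in $[T_1-1,T_1]$.

Next apply Lemma~\ref{lem:steer} with the target $y=R_1(a(T_1))e_1$, with $\gamma=c_*/2$, and with $\theta$ such that $\theta+\kappa\theta^2/2\le\eta/2$. On the event of that lemma, $a$ changes by $O(M^{-3/2})$ and $\|Lg\|$ increases by at most $O(M^{-3/2})$. So, after less than one unit of slow time, we reach a good time with index $1$ at which $\|Lg\|\le\eta'$ and $\cE\le C$.

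Restart the clock there. With probability at least $1/2$, the event $A_{T_2+1}(\delta)\cap B_{T_2+1}(\delta)$ occurs. The index then remains $1$ by part 2 of Lemma~\ref{lem:slow}. By part 1 of that lemma and \eqref{eq:radial}, the state lies in $\cG$ throughout $[T_2,T_2+1]$. This interval contains the instant $T$ of the original clock. By the Markov property,
\begin{equation}\label{eq:enter}
\P(X(T)\in\cG)\ge\tfrac14e^{-c_*M^{3/2}/2}\qquad\text{if }X_0\in\cK_b .
\end{equation}

\emph{Step 3: balance of probability.}
By stationarity, the events $\{X_0\notin\cG,\ X(T)\in\cG\}$ and $\{X_0\in\cG,\ X(T)\notin\cG\}$ have equal probability. Thus \eqref{eq:leave} and \eqref{eq:enter} give
\[
\mu(\cK_b\setminus\cG)\le4Te^{-c_*M^{3/2}/2}\to0 .
\]
Taking the stationary expectation of \eqref{eq:force} and using $\E_\mu|v|^2\le C$, we get
\begin{equation}\label{eq:F2}
\E_\mu|F|^2\le C/M .
\end{equation}
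Hence $\E_\mu|x|\le C$ by \eqref{eq:harmonic}, and $\E_\mu\|Lg\|\le\E_\mu|x|$ by \eqref{eq:L} and \eqref{eq:g}. It follows that $\mu(\cK_b^c)\le C/b$ uniformly in $M$. As $b$ is arbitrary, $\mu(\cG)\to1$.

\emph{Step 4: identification of the limit.}
Averaging over $\tau\in[0,1]$ and using the last observation of Step~1, we find
\[
\mu\big(\big||x|-r_1\big|>C\eps\big)\le\mu(\cG^c)+e^{-c_*M^{3/2}}+\eta .
\]
On $\cG$ we have $\|g-a_1\cJ_0\|\le2\eps$, and $a_1=J_0(r_1)$. Since $\eta\le\eps$ and $\eps$ is arbitrary, $|x|\to r_1$ and $g\to J_0(r_1)\cJ_0$ in probability. The convergence also holds in mean square, by \eqref{eq:F2} and the bounds $\|g\|\le1$ and $\nu|x|\le1+|F|$. The limit of $\E_\mu|v|^2$ follows from \eqref{eq:identities}.

Finally, let $l\ge1$, and let $f\in\cH$ be the real or imaginary part of $J_l(r)e^{il\vartheta}$ in polar coordinates. Then
\[
\int f\,\d\rho=\la f,\E_\mu g\ra\to a_1f(0)=0 .
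\]
We have $J_l(r_1)>0$ because $0<r_1<j_{0,1}<j_{l,1}$. Every limit point of $\rho$ is therefore a probability measure on the circle $|x|=r_1$ whose Fourier coefficients of nonzero order all vanish. It must be the uniform measure.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
In the variables $s=\sqrt M\,t$ and $w=v/\sqrt M$, the system reads
\begin{equation}\label{eq:fast}
\d x=w\,\d s,\qquad \kappa\,\d w=-\big(M^{-1/2}w+\nu x+\nabla g(x)\big)\d s+\sigma M^{-3/4}\,\d\widetilde W_s ,
\end{equation}
where $\widetilde W$ is a Brownian motion and $\|g-g_0\|\le2sM^{-3/2}$. We compare it with the control system
\begin{equation}\label{eq:control}
x'=w,\qquad \kappa w'=-\nu x-\nabla g_0(x)+u .
\end{equation}

We claim that any point $p\in\rbb^4$ can be steered arbitrarily close to any other point $p_*$ by a bounded control with arbitrarily small $\int|u|^2$. First, from a point $p'$ we can join the free trajectory that starts at a point $p''$, in unit time and with $|u|\le C|p'-p''|$. To do so, add to that trajectory the cubic polynomial whose value and derivative equal $p'-p''$ at time $0$ and vanish at time $1$, and read off $u$ from \eqref{eq:control}. Second, the free flow preserves volume and has bounded energy sublevel sets. By Poincar\'e's recurrence theorem, its recurrent points are dense.

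Divide the segment from $p$ to $p_*$ into $n$ equal parts with endpoints $p_0,\dots,p_n$. Choose recurrent points $\tilde p_k$ within $1/n$ of $p_k$. Starting within $2/n$ of $p_{k-1}$, join the trajectory of $\tilde p_k$ at cost $\int|u|^2\le C/n^2$. Then follow it freely until it returns within $1/n$ of $\tilde p_k$, and hence within $2/n$ of $p_k$. After $n$ steps we are within $2/n$ of $p_*$, at total cost $C/n$. This proves the claim.

Apply the claim with $p=(x_0,w_0)$ and $p_*=(y,0)$, requiring that $|x-y|+|w|<\theta/2$ at the final time and that $\int|u|^2\le\gamma\sigma^2$. Give $\cB$ the weak topology. It is then compact and metrizable, and by \eqref{eq:H} convergence in it implies locally uniform convergence of derivatives. The same control therefore works for all nearby $(x_0,w_0,g_0,y)$. By compactness, finitely many controls $u_i$, defined on intervals $[0,S_i]$, serve for all the data in the lemma. The corresponding controlled paths are uniformly bounded.

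The drift in \eqref{eq:control} is Lipschitz uniformly in $g_0\in\cB$. By Gr\"onwall's inequality, there is $h>0$ such that for large $M$, on the event
\[
\sup_{s\le S_i}\Big|\sigma M^{-3/4}\widetilde W_s-\int_0^su_i\Big|<h ,
\]
the solutions of \eqref{eq:fast} and \eqref{eq:control} stay within $\theta/2$ of each other in the norm $|x|+|w|$. The lower bound in Schilder's theorem \cite[Theorem 5.2.3]{DZ} states that this event has probability at least
\[
\exp\Big(-\frac{M^{3/2}}{\sigma^2}\Big(\frac12\int_0^{S_i}|u_i|^2+o(1)\Big)\Big).
\]
This exceeds $e^{-\gamma M^{3/2}}$ for large $M$, and we take $t=S_i/\sqrt M$.
\end{proof}

\section{An example of the limiting measure}\label{sec:example}

Tabulated values of Bessel functions give the thresholds
\[
\nu_2\approx8.75\times10^{-3},\qquad \nu_3\approx2.08\times10^{-3},\qquad \nu_4\approx8.0\times10^{-4}.
\]
For $\nu=10^{-3}$ there are therefore three levels. At high memory, a walker prepared on the second or third one produces a sharply peaked radial histogram that persists for a time $e^{cM}$. By Theorem~\ref{thm:ground}, this histogram is far from the invariant measure. Whenever $\nu<\nu_2$, convergence to equilibrium thus takes a time at least exponential in the memory, and the apparent steadiness of a simulation does not certify it.

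The simulation in \cite[Section 5]{NO} corresponds in our units to $\nu\approx0.0125$ and $M\approx5.3$. For this value of $\nu$ there is a single level, in qualitative agreement with the single peak found there. That memory is too short for a quantitative comparison with a limit theorem.

Theorems~\ref{thm:levels} and~\ref{thm:ground} require the stiffness to grow with the memory. They do not cover the softer wells in which lemniscates and other noncircular orbits are seen \cite{Perrard}. For a fixed trap, Theorem~\ref{thm:interference} applies, but we have neither identified the limit of $\rho$ nor proved that these laws are tight. The simulations in \cite{Hubert} also suggest that the rate in \eqref{eq:interference} is not optimal.

\appendix

\section{Well-posedness and existence of invariant measures}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
The argument is standard, and we refer to \cite{NO} for a version on path space. In this proof, constants may depend on all the parameters. Assumption~\ref{as:general} gives $c|x|^m-C\le U\le C(1+|x|^m)$ and $|\nabla U|\le C(1+U)$.

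With $u=v-\sigma W/\kappa$, the system \eqref{eq:main} is a locally Lipschitz differential equation for $(x,u,g)\in\rbb^4\times\cH$. Duhamel's formula keeps $g$ in $\cB$. On a bounded time interval, the derivative of $1+\kappa|u|^2/2+U(x)$ is at most a multiple of this quantity, with a factor depending on $\sup|W|$. So solutions are unique and global, and they form a Markov process.

Give $\cB$ the weak topology. The path $(x,v)$ depends on $g_0$ only through $\nabla g_0$, and weak convergence in $\cB$ implies locally uniform convergence of gradients. By Gr\"onwall's inequality, the process is Feller. Let
\[
\cV=1+\tfrac\kappa2|v|^2+U(x)+\tfrac12x\cdot v+\tfrac1{4\kappa}|x|^2 ,
\]
which is comparable to $1+|v|^2+|x|^m$. Its drift is
\[
-\tfrac12|v|^2-\tfrac1{2\kappa}x\cdot\nabla U-M\big(v+\tfrac1{2\kappa}x\big)\cdot\nabla g(x)+\sigma^2/\kappa\le-c\cV+C ,
\]
and its quadratic variation grows at rate at most $C\cV$. For each $p\ge1$, It\^o's formula therefore gives $\E\cV_t^p\le e^{-c_pt}\cV_0^p+C_p$. Since $\cB$ is compact, the Krylov--Bogoliubov theorem provides an invariant probability measure. For any such measure $\mu$ and any $n$,
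\[
\int\min\{\cV^p,n\}\,\d\mu\le\int\min\{e^{-c_pt}\cV^p+C_p,\,n\}\,\d\mu .
\]
Letting $t\to\infty$ and then $n\to\infty$ gives $\int\cV^p\,\d\mu\le C_p$.
\end{proof}

\end{document}
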